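\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Leading without Agreeing:\\ Equilibrium Commitments with Multiple Uncoordinated Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games in which several leaders commit \emph{independently} and the followers then best respond. Such games often have no equilibrium, which has motivated models based on agreements and correlation devices. We show that neither is needed in \emph{deterrence games}, where each leader spends effort to make the followers' options less attractive and is free to withhold it. Every deterrence game has an exact equilibrium in which no leader randomizes over commitments. The result needs no convexity and no potential function. It allows any number of leaders, and any number of followers if the leaders care about the worst option chosen. In particular, security games with one attacker, any number of defenders, and arbitrary subset-closed schedules always have an equilibrium. We compute one in polynomial time from the defenders' best-response oracles, exactly if coverage is additive and to exponential accuracy if it is independent. This was known only for two defenders with additive coverage and coverage-independent payoffs. For general deterrence games, we prove that the problem is \textsf{PPAD}-complete.
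\end{abstract}

\section{Introduction}

Commitment by a single leader is well understood. An optimal commitment against one follower exists and can be found by linear programming [Conitzer and Sandholm, 2006; von Stengel and Zamir, 2010]. In security games, the defender can have exponentially many schedules and the problem stays tractable, provided that she can optimize a linear function over them [Xu, 2016].

With several leaders, even existence is in doubt. A follower's best response jumps as the commitments vary, so the leaders' payoffs are neither continuous nor quasiconcave, and simple games have no equilibrium [Pang and Fukushima, 2005]. General existence results assume a potential-like structure [Kulkarni and Shanbhag, 2015] or let the leaders randomize over their commitments [Simon and Zame, 1990]. The latter is hard to interpret when a commitment is itself a mixed strategy that the follower learns by observation.

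Castiglioni \emph{et al.}~[2019] avoid the difficulty by changing the model. Their leaders agree on a correlated strategy, and a leader who rejects it becomes a follower. They motivate this by two weaknesses of the models with uncoordinated leaders: equilibria may be missing, and the known results depend on the particular structure of security problems. Their solutions exist in every finite game, but need a correlation device and take the power of commitment away from a defector. We ask when leaders who keep this power have an equilibrium, and when it can be found efficiently.

Most of what is known concerns security games with several defenders [Lou and Vorobeychik, 2015]. If each resource covers a single target, equilibria exist and can be computed efficiently [Gan \emph{et al.}, 2018; Gan \emph{et al.}, 2022; Mutzari \emph{et al.}, 2022]. The work closest to ours is that of Song \emph{et al.}~[2023], who add schedules and show that existence then fails. They recover it, with a polynomial-time algorithm, when every subset of a schedule is a schedule, there are \emph{two} defenders, coverage is additive, and the defenders' payoffs do not depend on coverage. For more defenders they need a further restriction on the schedules. To our knowledge, the general case has remained open.

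Economics offers a separate line of positive results. In a \emph{menu auction}, several principals offer action-contingent payments to one agent. Equilibria exist with quasilinear utilities [Bernheim and Whinston, 1986], and the theory extends to non-transferable utility and budgets [Dixit \emph{et al.}, 1997; Ko, 2011]. There, a principal's offers for different actions do not compete for a common resource, and her utility does not depend on the others' payments.

\subsubsection*{Original Contributions}

We introduce \emph{deterrence games}, which contain both security games and menu auctions with finitely many actions. They are defined by continuity and monotonicity conditions alone.

First, we prove that every deterrence game has an exact equilibrium with deterministic commitments (Theorem~\ref{thm:exist}). The leaders' feasible sets may be non-convex, and each leader may care about the others' commitments in an arbitrary continuous way. We also show that the main assumptions cannot be dropped.

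Then, we turn to computation. Suppose that there is one follower and that the leaders affect each other only through her utility. We find an $\epsilon$-equilibrium in time polynomial in the number of leaders, the number of options, and $\log(1/\epsilon)$, using only evaluation and membership queries (Theorem~\ref{thm:alg}). Without the restriction on the leaders, the problem is \textsf{PPAD}-complete, even with one follower and two options (Theorem~\ref{thm:ppad}).

Finally, we settle the case of security games with subset-closed schedules. For any number of defenders, with payoffs that may depend on coverage, an equilibrium exists and is computable from the same oracles that suffice for a single defender (Theorem~\ref{thm:security}).

Two earlier ideas enter the proofs. Describing a commitment by a target payoff comes from the truthful offers of Bernheim and Whinston~[1986]. Letting defenders cover targets in turn up to a common level, and searching over that level, comes from Gan \emph{et al.}~[2018] and Mutzari \emph{et al.}~[2022]. The new step is a single response rule that merges the two and is continuous for every compact down-closed feasible set, together with a certificate that survives passing to the limit.\footnote{Appendices~\ref{app:games}--\ref{app:security} contain complete proofs.}

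\section{Preliminaries}

\subsection{Uncoordinated Leaders and Their Equilibria}

There are \emph{leaders} $L=\{1,\dots,n\}$, a finite non-empty set $F$ of \emph{followers}, and a set $T$ of $m$ \emph{options}. The leaders simultaneously choose \emph{commitments} $v_p\in K_p$. Each follower $j$ observes $v=(v_1,\dots,v_n)$, picks an option $\tau_j$, and gets $g_{j\tau_j}(v)$. Leader $p$ gets $U_p(v,\tau)$, where $\tau=(\tau_j)_{j\in F}$. We call $\tau$ an \emph{$\epsilon$-best response} to $v$ if $g_{j\tau_j}(v)\ge g_{jt}(v)-\epsilon$ for all $j$ and $t$. With one follower we omit the index $j$.

\begin{definition}
A pair $(v,\tau)$ with $v\in\prod_pK_p$ is an \emph{$\epsilon$-Nash--Stackelberg equilibrium ($\epsilon$-NSE)} if $\tau$ is an $\epsilon$-best response to $v$ and, for every $p\in L$ and $k\in K_p$, some $\epsilon$-best response $\sigma$ to $(k,v_{-p})$ satisfies
\[
U_p\big((k,v_{-p}),\sigma\big)\le U_p(v,\tau)+\epsilon .
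\]
An \emph{NSE} is a $0$-NSE.
\end{definition}

\begin{remark}
NSEs are exactly the outcomes of the pure subgame perfect equilibria of the two-stage game, and they are the solution concept of Song \emph{et al.}~[2023]. The followers' tie-breaking is thus part of the equilibrium. It is not fixed in advance.
\end{remark}

\subsection{Security Games}

In a \emph{security game}, the leaders are defenders, the only follower is an attacker, and the options are targets. Defender $p$ has a finite non-empty set $E_p\subseteq[0,1]^T$ of \emph{schedules}. She can randomize over them and can lower her guard at any target:
\[
K_p=\{k\ge 0 : k\le e \text{ for some } e\in\operatorname{conv}E_p\}.
\]
This is the usual assumption that subsets of schedules are schedules [Korzhyk \emph{et al.}, 2010]. The \emph{coverage} of target $t$ is either \emph{additive}, $c_t=\sum_p v_{pt}$, or \emph{independent}, $c_t=1-\prod_p(1-v_{pt})$. If $t$ is attacked, the attacker's payoff is a strictly decreasing affine function of $c_t$, and each defender's payoff is a non-decreasing affine function of $c_t$. These functions may vary with the player and the target. The model of Song \emph{et al.}~[2023] is the additive case in which the attacker minimizes $c_t$ and the defenders' functions are constant.

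\section{Deterrence Games}\label{sec:games}

We read $v_{pt}$ as the \emph{effort} with which leader $p$ discourages option $t$.

\begin{definition}\label{def:dg}
A game is a \emph{deterrence game (DG)} if:
\begin{itemize}
\item[(D1)] each $K_p\subseteq[0,1]^T$ is non-empty, compact, and \emph{down-closed}, i.e., $0\le k'\le k\in K_p$ implies $k'\in K_p$;
\item[(D2)] each $g_{jt}:[0,1]^{L\times T}\to[0,1]$ is continuous, depends only on $v_{1t},\dots,v_{nt}$, and is non-increasing in each of them;
\item[(D3)] $U_p(v,\tau)=\min_{j\in F}f_{p\tau_j}(v)$, where each $f_{pt}:[0,1]^{L\times T}\to[0,1]$ is continuous, depends on $v_p$ only through $v_{pt}$, and is non-decreasing in $v_{pt}$.
\end{itemize}
A DG is \emph{$\Lambda$-Lipschitz}, with $\Lambda\ge1$, if all the $g_{jt}$ and $f_{pt}$ are so in the maximum norm.
\end{definition}

The range $[0,1]$ is only a normalization. The dependence of $f_{pt}$ on $v_{-p}$ is unrestricted. With one follower, the minimum in (D3) plays no role. With several, it describes leaders who are harmed by the worst of several attacks, or who plan for the worst of several attacker types.

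\begin{remark}
Security games are DGs. So are menu auctions with finitely many actions and bounded payments. There, $v_{pt}$ is the part of her budget that principal $p$ keeps if the agent chooses $t$. Keeping more makes $t$ worse for the agent and better for $p$.
\end{remark}

In both examples, a leader feels the others' efforts only through the follower's utility.

\begin{definition}
A DG is \emph{aggregative} if it has one follower and $f_{pt}(v)=\varphi_{pt}(v_{pt},g_t(v))$, where $\varphi_{pt}:[0,1]^2\to[0,1]$ is non-decreasing in its first argument and non-increasing in its second. We call such a game $\Lambda$-Lipschitz only if the $\varphi_{pt}$ are $\Lambda$-Lipschitz too.
\end{definition}

Next, we give a sufficient condition for equilibrium. In words, each leader spends effort only on options that tempt a follower and that she does not prefer to the outcome, and she cannot raise her effort on all such options at once.

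\begin{definition}\label{def:bal}
Given $v\in\prod_pK_p$, $\tau\in T^F$, and $\delta\ge0$, let $u_j=g_{j\tau_j}(v)$ and $w_p=U_p(v,\tau)$. The set of \emph{threats} to leader $p$ is
\[
B_p=\{t : f_{pt}(v)\le w_p+\delta \text{ and } g_{jt}(v)\ge u_j-\delta \text{ for some } j\}.
\]
The pair $(v,\tau)$ is \emph{$\delta$-balanced} if:
\begin{itemize}
\item[(B1)] $\tau$ is a $\delta$-best response to $v$;
\item[(B2)] $v_{pt}>0$ implies $t\in B_p$;
\item[(B3)] for every $p\in L$ and $k\in K_p$, there is $s\in B_p$ with $k_s\le v_{ps}+\delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:bal}
In a DG, every $0$-balanced pair is an NSE. If the DG is $\Lambda$-Lipschitz and $(v,\tau)$ is $\delta$-balanced, then:
\begin{itemize}
\item[(i)] $(v,\tau)$ is a $(\Lambda+2)\delta$-NSE;
\item[(ii)] $(v',\tau)$ is $(\delta+2\Lambda\beta)$-balanced whenever $0\le v'\le v$ and $\|v-v'\|_\infty\le\beta$.
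\end{itemize}
\end{lemma}

\begin{example}
Three defenders protect the targets $a,b,c,d$. Coverage is additive, and the attacker picks a least covered target. The table shows the schedules, the rankings of the attacked target from worst to best, and a profile $v$.
\begin{center}
\begin{tabular}{c|c|c|c}
$p$ & schedules & ranking & $v_p$\\\hline
1 & $\{a,d\},\{b\}$ & $a,b,c,d$ & $(3/4,\,1/4,\,0,\,0)$\\
2 & $\{b\},\{c\}$ & $b,c,d,a$ & $(0,\,1/2,\,1/2,\,0)$\\
3 & $\{c\},\{d\}$ & $c,d,a,b$ & $(0,\,0,\,1/4,\,3/4)$
\end{tabular}
\end{center}
Every target has coverage $3/4$. With $\tau=d$, the threats are $B_1=T$, $B_2=\{b,c,d\}$, and $B_3=\{c,d\}$. No defender can add effort to both of the targets that she covers, so $(v,d)$ is $0$-balanced. Defender~1 lowers her guard at $d$, although her first schedule passes through it.
\end{example}

\section{On the Existence of NSEs}\label{sec:exist}

Our main result is the following.

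\begin{theorem}\label{thm:exist}
Every DG admits an NSE.
\end{theorem}

Best responses are too irregular for a fixed-point argument, so we replace them. A leader sets an \emph{aspiration} $\omega$. On each option, she spends the least effort that either deters the followers from it or makes it worth $\omega$ to her. She then raises $\omega$ until she runs out of effort.

Formally, fix $\eta\in(0,1/4]$ and a set $K$ as in (D1). For each $t$, let $\gamma_t:[0,1]\to[-2,2]$ be continuous and non-increasing, and let $\alpha_t:[0,1]\to[0,1]$ be continuous and non-decreasing. They give the excess appeal of $t$ to the followers and its value to the leader, as functions of her effort. Extend them to $\mathbb R$ by their values at the endpoints. Define $d_t$, $a_t(\omega)$, and $y_t(\omega)$ by
\[
\gamma_t(d_t)-\eta d_t=0,\qquad \alpha_t(a_t(\omega))+\eta a_t(\omega)=\omega,\qquad y_t(\omega)=\min\{d_t,a_t(\omega)\}.
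\]
The function $\rho(y)=\min_{k\in K}\max_t(y_t-k_t)$ measures how far $y$ exceeds what is feasible. The \emph{aspiration} is the unique $\omega$ with
\[
\rho(y(\omega))+\eta\omega=0,
\]
and the \emph{response} to $(\gamma,\alpha)$ is the positive part $x=y(\omega)^+$. We call $t$ \emph{binding} if $\gamma_t(x_t)\ge-\eta$ and $\alpha_t(x_t)\le\omega+\eta$.

\begin{lemma}\label{lem:resp}
The response $x$ is well defined and belongs to $K$. Moreover:
\begin{itemize}
\item[(R1)] if $x_t>0$, then $\gamma_t(x_t)\ge0$ and $t$ is binding;
\item[(R2)] if $\gamma_t(x_t)>\eta$, then $\omega\le\alpha_t(x_t)+\eta$;
\item[(R3)] if $\omega\le2$, then for every $k\in K$ there is a binding $s$ with $k_s\le x_s+2\eta$;
\item[(R4)] changing all the $\gamma_t$ and $\alpha_t$ by at most $\Delta$ in the supremum norm changes $x$ by at most $2\Delta/\eta^3$ in the maximum norm;
\item[(R5)] given evaluation oracles for $\gamma,\alpha$ and a membership oracle for $K$, a rational $x'$ with $0\le x'\le x$ and $\|x-x'\|_\infty\le\beta$ can be found in time polynomial in $m$ and $\log(1/(\eta\beta))$.
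\end{itemize}
\end{lemma}

\begin{proof}[Proof sketch of Theorem~\ref{thm:exist}]
Given $v$, set each follower's level $2\eta$ below her best utility, and let every leader respond to the others' efforts and to these levels. By (R4) this map is continuous, so it has a fixed point. There, the options that the followers choose are not deterred, so by (R2) they nearly meet every leader's aspiration. Then (R1) and (R3) show that the fixed point is $4\eta$-balanced. Letting $\eta\to0$ gives a $0$-balanced pair.
\end{proof}

Song \emph{et al.}~[2023, Example~1] show that existence fails if the sets $K_p$ are not down-closed. The two requirements on the leaders' payoffs are needed as well.

\begin{proposition}\label{prop:limits}
A game with two leaders may have no NSE if it satisfies Definition~\ref{def:dg} except that (i) one function $f_{pt}$ is decreasing in $v_{pt}$, or (ii) the minimum in (D3) is replaced by a sum over two followers.
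\end{proposition}

\section{Computational Complexity of NSEs}\label{sec:comp}

We access a DG through a membership oracle for each $K_p$ and evaluation oracles for the payoff functions, including the $\varphi_{pt}$ in the aggregative case. At a rational point, an evaluation oracle returns the exact value, which we assume to be a rational of polynomial length.

\subsection{Aggregative Games}

In an aggregative game, a leader does not need to know who else deters an option. If the option ends up at the follower's level $u$, its value to her is $\varphi_{pt}(v_{pt},u)$. The leaders can therefore respond one after the other, and the fixed point reduces to a search for one number.

For $u\in[-1,1]$, define $v(u)$ as follows. For $p=1,\dots,n$, let $v_p(u)$ be the response in $K_p$ to
\begin{equation}\label{eq:seq}
\gamma^p_t(z)=g_t(v_{1t}(u),\dots,v_{p-1,t}(u),z,0,\dots,0)-u,\qquad \alpha^p_t(z)=\varphi_{pt}(z,u),
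\end{equation}
where $\varphi_{pt}(z,\cdot)$ is extended by its values at the endpoints. The algorithm uses bisection to find $u$ such that $\max_tg_t(v(u))$ is close to $u+3\eta$. It outputs $v(u)$ and the attacker's, or more generally the follower's, best option.

\begin{theorem}\label{thm:alg}
In a $\Lambda$-Lipschitz aggregative DG, a $\delta$-balanced pair can be computed in oracle time polynomial in $n$, $m$, and $\log(\Lambda/\delta)$. Hence, an $\epsilon$-NSE can be computed in oracle time polynomial in $n$, $m$, and $\log(\Lambda/\epsilon)$.
\end{theorem}

\subsection{General Games}

Let \textsf{f-NSE} be the problem of finding an $\epsilon$-NSE, given $\epsilon$, $\Lambda$, and polynomial-time implementations of the oracles, under the promise that they describe a $\Lambda$-Lipschitz DG. The next result shows that the fixed-point argument in Theorem~\ref{thm:exist} cannot be avoided in general.

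\begin{theorem}\label{thm:ppad}
\textsf{f-NSE} is \textsf{PPAD}-complete. It is hard even with one follower, two options, $K_p=[0,1]^T$ for all $p$, and polynomially bounded $\Lambda$ and $1/\epsilon$.
\end{theorem}

\begin{proof}[Proof sketch]
One leader bids for option $a$, while the others share a bid for option $b$ and care about how it is shared. If $a$ wins, none of them wants to add to the bid. If $b$ wins, none of them wants to withdraw from it. We choose the payoffs so that either condition forces the shares to be an approximate fixed point of a given map on the simplex.
\end{proof}

\section{Security Games with Compact Schedules}\label{sec:security}

The sets $E_p$ are usually exponentially large and given implicitly. A \emph{best-response oracle} for defender $p$ takes weights $\mu\in\mathbb Q^T_{\ge0}$ and returns a schedule $e\in E_p$ that maximizes $\mu\cdot e$. Let $N$ bound $n$, $m$, and the bit length of every schedule and payoff coefficient, all of which are rational.

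\begin{theorem}\label{thm:security}
Every security game admits an NSE. Given best-response oracles for the defenders:
\begin{itemize}
\item[(i)] with additive coverage, an exact rational NSE can be computed in oracle time polynomial in $N$;
\item[(ii)] with independent coverage, an $\epsilon$-NSE can be computed in oracle time polynomial in $N$ and $\log(1/\epsilon)$.
\end{itemize}
Each commitment is output as a lottery over at most $m+1$ schedules, each with some targets dropped.
\end{theorem}

\begin{proof}[Proof sketch]
Theorem~\ref{thm:alg} applies and gives (ii). For (i), take a $\delta$-balanced pair with $\delta$ exponentially small. For each defender, linear programming duality expresses (B3) as a single inequality whose bit length does not depend on $\delta$. Once these inequalities and the sets $B_p$ are fixed, being balanced is a linear system. The system is feasible up to an error $\delta$, so it is exactly feasible.
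\end{proof}

The theorem covers explicitly listed schedules, assignments of resources to admissible targets, and patrols along paths in acyclic networks, since all of these have polynomial-time oracles. Some assumption of this kind is unavoidable, as solving zero-sum security games with one defender is already equivalent to computing best responses [Xu, 2016]. In this sense, competition among defenders adds no computational difficulty.

\section{Discussion}

Uncoordinated leaders have an exact equilibrium whenever their commitments take the form of freely disposable efforts against the followers' options. In security games with subset-closed schedules, one can be found efficiently for any number of defenders.

Our results complement those of Castiglioni \emph{et al.}~[2019]. Their agreements apply to all finite games and are Pareto optimal among the stable ones. Our equilibria need the structure of a DG, and we make no claim about their efficiency. On the other hand, they need no device, they withstand deviations by a leader who remains a leader, and they can be computed with exponentially many strategies. They are therefore a natural disagreement point for an agreement whose defectors keep their power to commit.

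Two computational questions remain. Theorem~\ref{thm:exist} covers security games with several attackers and worst-case defenders, but our algorithm handles only one attacker. We also do not know the complexity of \textsf{f-NSE} with a constant number of leaders.

\section*{References}
{\small
\begin{description}
\item[] B.~D. Bernheim and M.~D. Whinston. Menu auctions, resource allocation, and economic influence. \emph{Quarterly Journal of Economics}, 1986.
\item[] M.~Castiglioni, A.~Marchesi, and N.~Gatti. Be a leader or become a follower: The strategy to commit to with multiple leaders. \emph{IJCAI}, 2019. arXiv:1905.13106.
\item[] X.~Chen, X.~Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{Journal of the ACM}, 2009.
\item[] V.~Conitzer and T.~Sandholm. Computing the optimal strategy to commit to. \emph{EC}, 2006.
\item[] A.~Dixit, G.~M. Grossman, and E.~Helpman. Common agency and coordination: General theory and application to government policy making. \emph{Journal of Political Economy}, 1997.
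\item[] K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 2010.
\item[] J.~Gan, E.~Elkind, and M.~Wooldridge. Stackelberg security games with multiple uncoordinated defenders. \emph{AAMAS}, 2018.
\item[] J.~Gan, E.~Elkind, S.~Kraus, and M.~Wooldridge. Defense coordination in security games: Equilibrium analysis and mechanism design. \emph{Artificial Intelligence}, 2022.
\item[] M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\item[] C.~Y. Ko. Menu auctions with non-transferable utilities and budget constraints. Working paper, Boston College, 2011.
\item[] D.~Korzhyk, V.~Conitzer, and R.~Parr. Complexity of computing optimal Stackelberg strategies in security resource allocation games. \emph{AAAI}, 2010.
\item[] A.~A. Kulkarni and U.~V. Shanbhag. An existence result for hierarchical Stackelberg v/s Stackelberg games. \emph{IEEE Transactions on Automatic Control}, 2015.
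\item[] J.~Lou and Y.~Vorobeychik. Equilibrium analysis of multi-defender security games. \emph{IJCAI}, 2015.
\item[] D.~Mutzari, Y.~Aumann, and S.~Kraus. Robust solutions for multi-defender Stackelberg security games. \emph{IJCAI}, 2022.
\item[] J.-S. Pang and M.~Fukushima. Quasi-variational inequalities, generalized Nash equilibria, and multi-leader-follower games. \emph{Computational Management Science}, 2005.
\item[] L.~K. Simon and W.~R. Zame. Discontinuous games and endogenous sharing rules. \emph{Econometrica}, 1990.
\item[] Z.~Song, C.~K. Ling, and F.~Fang. Multi-defender security games with schedules. \emph{GameSec}, 2023. arXiv:2311.16392.
\item[] B.~von Stengel and S.~Zamir. Leadership games with convex strategy sets. \emph{Games and Economic Behavior}, 2010.
\item[] H.~Xu. The mysteries of security games: Equilibrium computation becomes combinatorial algorithm design. \emph{EC}, 2016.
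\end{description}}

\appendix

\section{Omitted Proofs for Section~\ref{sec:games}}\label{app:games}

\begin{proof}[Proof of Lemma~\ref{lem:bal}]
Condition (B1) takes care of the followers. Fix $p$ and $k\in K_p$, and let $\hat v=(k,v_{-p})$. Take $s$ from (B3) and a follower $j$ with $g_{js}(v)\ge u_j-\delta$. Since $k_s\le v_{ps}+\delta$, monotonicity and the Lipschitz condition give
\[
g_{js}(\hat v)\ge u_j-(\Lambda+1)\delta,\qquad f_{ps}(\hat v)\le w_p+(\Lambda+1)\delta .
\]
If $\delta=0$, monotonicity alone gives these inequalities. Let $t$ be an exact best response of $j$ to $\hat v$. There are two cases.
\begin{itemize}
\item If $k_t<v_{pt}$, then $t\in B_p$ by (B2), so $f_{pt}(\hat v)\le f_{pt}(v)\le w_p+\delta$. Let $j$ choose $t$.
\item If $k_t\ge v_{pt}$, then $g_{jt}(\hat v)\le g_{jt}(v)\le u_j+\delta$, so $s$ is a $(\Lambda+2)\delta$-best response. Let $j$ choose $s$.
\end{itemize}
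Let the other followers best respond. By (D3), leader $p$ gets at most $w_p+(\Lambda+1)\delta$. This proves the first claim and (i).

For (ii), $v'$ is feasible by (D1). All payoffs, and hence all $u_j$ and $w_p$, change by at most $\Lambda\beta$. With the tolerance $\delta+2\Lambda\beta$, condition (B1) thus holds and every threat remains a threat. Condition (B2) holds because $v'\le v$, and (B3) holds because $v_{ps}\le v'_{ps}+\beta$.
\end{proof}

\section{Omitted Proofs for Section~\ref{sec:exist}}\label{app:exist}

We use one elementary fact. If $h:\mathbb R\to\mathbb R$ is continuous and non-decreasing, then $h(z)+\eta z$ has a unique root, and changing $h$ by at most $\Delta$ within this class moves the root by at most $\Delta/\eta$.

\begin{proof}[Proof of Lemma~\ref{lem:resp}]
By the fact, $d_t$ and $a_t(\omega)$ are well defined, and $a_t$ is increasing and $(1/\eta)$-Lipschitz. The function $\rho$ is non-decreasing and $1$-Lipschitz in the maximum norm. So the aspiration is well defined too.

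If $\omega<0$, then $a_t(\omega)<0$ for all $t$, because $\alpha_t(0)\ge0$. As $0\in K$, this gives $\rho(y(\omega))<0$. Hence the aspiration satisfies $\omega\ge0$. Writing $y=y(\omega)$, we have $\rho(y)=-\eta\omega\le0$. So $y\le k$ for some $k\in K$, and $x=y^+\in K$ by (D1).

From $y_t\le d_t$ and $y_t\le a_t(\omega)$ we get $\gamma_t(y_t)\ge\eta y_t$ and $\alpha_t(y_t)\le\omega-\eta y_t$. Both functions are constant on $(-\infty,0]$, so
\begin{equation}\label{eq:basic}
\gamma_t(x_t)\ge\eta y_t,\qquad \alpha_t(x_t)\le\omega-\eta y_t\qquad\text{for all }t.
\end{equation}

\emph{(R1).} If $x_t>0$, then $y_t>0$, and \eqref{eq:basic} gives the claim.

\emph{(R2).} If $\gamma_t(x_t)>\eta\ge\eta x_t$, then $d_t>x_t\ge y_t$. So $a_t(\omega)=y_t\le x_t$, which gives $\omega\le\alpha_t(x_t)+\eta x_t\le\alpha_t(x_t)+\eta$.

\emph{(R3).} For $k\in K$ we have $\max_t(y_t-k_t)\ge\rho(y)\ge-2\eta$. So some $s$ has $k_s\le y_s+2\eta\le x_s+2\eta$. In particular $y_s\ge-2\eta$. Since $2\eta^2\le\eta$, inequality \eqref{eq:basic} shows that $s$ is binding.

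\emph{(R4).} For every fixed $\omega$, the vector $y(\omega)$ moves by at most $\Delta/\eta$, and so does $\rho(y(\omega))$. The aspiration therefore moves by at most $\Delta/\eta^2$. The response moves by at most $\Delta/\eta+\Delta/\eta^3\le2\Delta/\eta^3$.

\emph{(R5).} We have $|d_t|\le2/\eta$ and $(\omega-1)/\eta\le a_t(\omega)\le\omega/\eta$. Also, $\max_ty_t-1\le\rho(y)\le\max_ty_t$, so the aspiration lies in $[0,3/\eta^2]$. By (D1), $\rho(y)\le r$ holds if and only if $(y-r\mathbf 1)^+\in K$. Thus $d_t$, $a_t(\omega)$, and $\rho(y)$ can be approximated by bisection. An outer bisection approximates the aspiration. Its function grows at rate at least $\eta$, so an evaluation error $\xi$ causes an error of at most $\xi/\eta$ in the root. A polynomial number of bits therefore yields $\tilde x$ within $\beta/2$ of $x$. We return $(\tilde x-\frac\beta2\mathbf 1)^+$.
\end{proof}

For $v\in[0,1]^{L\times T}$, let $\tau_j$ maximize $g_{jt}(v)$ over $t$, and let $\ell_j=g_{j\tau_j}(v)-2\eta$. Let $R_p(v)$ be the response in $K_p$ to
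\[
\gamma^p_t(z)=\max_{j\in F}\big(g_{jt}(z,v_{-p})-\ell_j\big),\qquad \alpha^p_t(z)=f_{pt}(z,v_{-p}),
\]
where $z$ stands for the effort of $p$ on $t$. Write $R=(R_1,\dots,R_n)$.

\begin{lemma}\label{lem:close}
Let $x=R(v)$. Suppose that each $g_{jt}$ and each $f_{pt}$ varies by at most $\eta/2$ over the points $v$, $x$, and $(x_q,v_{-q})$ for $q\in L$. Then $(x,\tau)$ is $4\eta$-balanced.
\end{lemma}

\begin{proof}
For (B1), note that $g_{jt}(x)\le g_{j\tau_j}(v)+\eta/2\le g_{j\tau_j}(x)+\eta$.

Fix a leader $p$, with aspiration $\omega_p$. For every $j$, we have $\gamma^p_{\tau_j}(x_{p\tau_j})\ge2\eta-\eta/2>\eta$. By (R2), $\omega_p\le2$ and $\omega_p\le f_{p\tau_j}(x)+3\eta/2$. Taking the minimum over $j$ gives $\omega_p\le U_p(x,\tau)+3\eta/2$.

Let $t$ be binding for $p$. Some $j$ has $g_{jt}(x_p,v_{-p})\ge g_{j\tau_j}(v)-3\eta$, so $g_{jt}(x)\ge g_{j\tau_j}(x)-4\eta$. Moreover, $f_{pt}(x)\le\omega_p+3\eta/2\le U_p(x,\tau)+3\eta$. Hence every binding option is a threat. Now (R1) gives (B2), and (R3) gives (B3).
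\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The payoff functions and the levels $\ell_j$ are uniformly continuous on the cube. By (R4), $R$ is a continuous map from the cube to itself. Brouwer's theorem gives $v=R(v)\in\prod_pK_p$, and $(v,\tau)$ is $4\eta$-balanced by Lemma~\ref{lem:close}.

Take $\eta_i\to0$ and corresponding pairs $(v^i,\tau^i)$. Passing to a subsequence, assume that $v^i\to v\in\prod_pK_p$, and that $\tau^i=\tau$ and the sets of threats $B_p$ do not depend on $i$. By continuity, $(v,\tau)$ satisfies (B1) with $\delta=0$, and each element of $B_p$ is a threat at $(v,\tau)$ with $\delta=0$. If $v_{pt}>0$, then $v^i_{pt}>0$ for large $i$, so $t\in B_p$. For $k\in K_p$, a single $s\in B_p$ satisfies $k_s\le v^i_{ps}+4\eta_i$ for infinitely many $i$, so $k_s\le v_{ps}$. Thus $(v,\tau)$ is $0$-balanced, and it is an NSE by Lemma~\ref{lem:bal}.
\end{proof}

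\begin{proof}[Proof of Proposition~\ref{prop:limits}]
We leave the payoffs unnormalized.

(i) Let $T=\{a,b\}$ and $K_1=K_2=[0,1]^T$. The follower has $g_a=-v_{1a}-v_{2a}$ and $g_b=-3/2$. The leaders have $f_{1a}=-1-v_{1a}$, $f_{2a}=1+v_{2a}$, and $f_{1b}=f_{2b}=0$. If $b$ is chosen, leader~2 gains by setting $v_{2a}=0$. Suppose that $a$ is chosen. If $v_{1a}>0$, leader~1 gains by setting $v_{1a}=0$. If $v_{1a}=0$ and $v_{2a}<1$, leader~2 gains by setting $v_{2a}=1$. If $v_{1a}=0$ and $v_{2a}=1$, leader~1 gains by setting $v_{1a}=1$. After each of these deviations, the best response is unique.

(ii) Follower $j\in\{1,2\}$ picks whichever of $a_j$ and $b_j$ receives less effort, and strictly prefers both to the other two options. Leader~1 has a total effort of $2/3$ for $b_1,b_2$ and earns $1$ for each follower who picks an $a$-option. Leader~2 has a total effort of $1$ for $a_1,a_2$ and earns $1$ for each follower who picks a $b$-option. Against any $v_1$, leader~2 secures $2$ with $v_{2a_j}=v_{1b_j}+1/6$. Against any $v_2$, some $a_j$ receives at most $1/2$, and leader~1 secures $1$ by putting $2/3$ on $b_j$. The two payoffs always sum to $2$, so there is no NSE.
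\end{proof}

\section{Omitted Proofs for Section~\ref{sec:comp}}\label{app:comp}

\begin{lemma}\label{lem:seq}
In a $\Lambda$-Lipschitz aggregative DG, let $v=v(u)$. If $g_\tau(v)\ge u+2\eta$ and $\max_tg_t(v)\le u+4\eta$, then $(v,\tau)$ is $7\Lambda\eta$-balanced.
\end{lemma}

\begin{proof}
Condition (B1) is immediate. Fix a leader $p$, with aspiration $\omega_p$. Removing the efforts of later leaders cannot lower $g_\tau$, so $\gamma^p_\tau(v_{p\tau})\ge g_\tau(v)-u>\eta$. By (R2), $\omega_p\le2$ and
\[
\omega_p\le\varphi_{p\tau}(v_{p\tau},u)+\eta\le f_{p\tau}(v)+5\Lambda\eta .
\]

Let $t$ be binding for $p$. We claim that $g_t(v)\ge u-\eta$. If no later leader spends effort on $t$, then $g_t(v)-u=\gamma^p_t(v_{pt})\ge-\eta$. Otherwise, let $q$ be the last leader who does. Then $g_t(v)-u=\gamma^q_t(v_{qt})\ge0$ by (R1).

The claim gives $g_t(v)\ge g_\tau(v)-5\eta$. Since $\varphi_{pt}$ is non-increasing in its second argument, it also gives
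\[
f_{pt}(v)\le\varphi_{pt}(v_{pt},u)+\Lambda\eta\le\omega_p+2\Lambda\eta\le f_{p\tau}(v)+7\Lambda\eta .
\]
Hence every binding option is a threat. Now (R1) gives (B2), and (R3) gives (B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume $\delta\le1$, and let $\eta=\delta/(8\Lambda)$ and $C=4\Lambda/\eta^3$. If $u$ and the earlier leaders' efforts change by at most $h$, then the functions in \eqref{eq:seq} change by at most $2\Lambda h$. By (R4), the response of leader $p$ changes by at most $Ch$. By induction, $u\mapsto v(u)$ is $C^n$-Lipschitz.

The same bound controls rounding. Compute each response by (R5) to accuracy $\beta$, using the computed responses of the earlier leaders. The resulting profile is within $(C+1)^n\beta$ of $v(u)$. So $v(u)$ can be approximated to any accuracy $\beta'$ in time polynomial in $n$, $m$, $\log C$, and $\log(1/\beta')$.

Let $D(u)=\max_tg_t(v(u))-u-3\eta$. This function is $(\Lambda C^n+1)$-Lipschitz, and $D(-1)>0>D(1)$. Run bisection on $[-1,1]$. At each midpoint $u$, estimate all the values $g_t(v(u))$, and hence $D(u)$, to within $\eta/8$. Stop if the estimate of $D(u)$ has absolute value at most $\eta/4$. Otherwise its sign is correct, and the interval can be halved while keeping a root of $D$. The search stops at the latest when the interval is shorter than $\eta/(8(\Lambda C^n+1))$, that is, after $O(n\log C)$ steps.

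At termination, $|D(u)|\le3\eta/8$. Let $\tau$ be an option with the largest estimate. Then $g_\tau(v(u))\ge u+3\eta-3\eta/8-\eta/4\ge u+2\eta$, so Lemma~\ref{lem:seq} applies. Finally, compute $\tilde v$ within $\eta/4$ of $v(u)$ and output $v'=(\tilde v-\frac\eta4\mathbf 1)^+$ with $\tau$. We have $0\le v'\le v(u)$ and $\|v(u)-v'\|_\infty\le\eta/2$. By Lemma~\ref{lem:bal}(ii), the output is $8\Lambda\eta$-balanced, and $8\Lambda\eta=\delta$. The second statement follows from Lemma~\ref{lem:bal}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
\emph{Membership.} Assume $\epsilon\le1$, and let $\eta=\epsilon/(5(\Lambda+2))$. The map $R$ is $(4\Lambda/\eta^3)$-Lipschitz by (R4), and it can be approximated in polynomial time by (R5). For such maps, finding an almost fixed point is in \textsf{PPAD} [Etessami and Yannakakis, 2010]. Take $v$ with $\|v-R(v)\|_\infty\le\eta/(2\Lambda)$. By Lemma~\ref{lem:close}, $(R(v),\tau)$ is $4\eta$-balanced. Approximating $R(v)$ from below to within $\eta/(2\Lambda)$ gives a $5\eta$-balanced pair, which is an $\epsilon$-NSE by Lemma~\ref{lem:bal}.

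\emph{Construction.} Given $A\in[0,1]^{r\times r}$, it is \textsf{PPAD}-hard to find $x$ in the simplex with $\max_i(Ax)_i-x^\top Ax\le r^{-c}$, for a suitable constant $c$. This follows from Chen \emph{et al.}~[2009] by the standard symmetrization of bimatrix games. Let $\pi$ be the Euclidean projection onto the simplex, and let
\[
\Phi(y)=\pi\big(\pi(y)+A\pi(y)\big).
\]
The map $\Phi$ can be evaluated exactly in polynomial time. It is $M$-Lipschitz in the Euclidean norm, with $M=r+1$.

There are leaders $0,1,\dots,r$ and options $a,b$. Write $z=2(1-v_{0a})$, $y_q=2(1-v_{qb})$ for $q\ge1$, and $Y=\sum_qy_q$. The other efforts have no effect. Set
\[
g_a=z,\qquad g_b=Y,\qquad f_{0a}=1-z,\qquad f_{0b}=0,
\]
and, for $q\ge1$,
\[
f_{qa}=0,\qquad f_{qb}=h_q(y):=\Phi_q(y)-y_q+M(1-Y).
\]
Raising $y_q$ by $\theta$ lowers $h_q$ by an amount between $\theta$ and $(2M+1)\theta$. So the game is a DG after an affine rescaling by a polynomial factor, and its Lipschitz constant is polynomial. We work with the unscaled payoffs. Consider an $\epsilon$-NSE with $\epsilon\le1/10$, and let $e_q=\Phi_q(y)-y_q$. Note that $e_q=h_q(y)+M(Y-1)$ and $\sum_qe_q=1-Y$.

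\emph{Option $a$ is chosen.} Then $Y\le z+\epsilon$. Leader~0 secures $0$ by setting $z=0$, so $z\le1+\epsilon$ and $Y\le1+2\epsilon$. If she bids $Y+2\epsilon$, then $a$ is the only $\epsilon$-best response, so $z\le Y+3\epsilon$. If leader $q$ raises $y_q$ by $5\epsilon$, then $b$ is the only $\epsilon$-best response, so $h_q(y)\le\epsilon+5(2M+1)\epsilon$. Hence $e_q\le15M\epsilon$ for all $q$, and $\sum_qe_q\ge-2\epsilon$.

\emph{Option $b$ is chosen.} Then $Y\ge1-3\epsilon$, since otherwise leader~0 gains more than $\epsilon$ by bidding $Y+2\epsilon$. Suppose that $y_q>\epsilon$ and that leader $q$ deviates to $y_q=0$. She gets $0$ at $a$ and more than $h_q(y)+\epsilon$ at $b$. The equilibrium condition thus requires $h_q(y)\ge-\epsilon$, so $e_q\ge-(3M+1)\epsilon$. If $y_q\le\epsilon$, then $e_q\ge-\epsilon$ directly. Moreover, $\sum_qe_q\le3\epsilon$.

\emph{Decoding.} In both cases, $\|\Phi(y)-y\|_1\le\beta:=31rM\epsilon$. Let $x=\pi(y)$ and $x'=\Phi(y)=\pi(x+Ax)$. As $\pi$ is non-expansive and fixes $x'$, we have $\|x-x'\|_2\le\beta$. For every vertex $\mathbf e_i$ of the simplex, the projection satisfies $\langle x+Ax-x',\mathbf e_i-x'\rangle\le0$. Therefore
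\[
(Ax)_i-x^\top Ax=\langle Ax,\mathbf e_i-x'\rangle+\langle Ax,x'-x\rangle\le(\sqrt2+\sqrt r)\beta .
\]
An inverse-polynomial $\epsilon$ makes the right-hand side at most $r^{-c}$.
\end{proof}

\section{Omitted Proofs for Section~\ref{sec:security}}\label{app:security}

We use the following facts about rational polytopes [Gr\"otschel \emph{et al.}, 1988, Chapter~6]. The maximum bit length of a vertex and that of an inequality in a suitable description are polynomially related. Given a bound on either, linear optimization and separation are equivalent in oracle polynomial time. Within the same time, one can find an optimal vertex, and can write a rational point of a polytope in $\mathbb R^m$ as a convex combination of at most $m+1$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:security}]
Rescale each player's payoffs to $[0,1]$. Since $g_t$ is a strictly decreasing affine function of $c_t$, each $f_{pt}$ is a non-increasing affine function of $g_t$. Truncating that function to $[0,1]$ defines $\varphi_{pt}$. The game is thus an aggregative DG with $\log\Lambda$ polynomial in $N$, and Theorem~\ref{thm:exist} gives an NSE.

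The set $K_p$ is the convex hull of the schedules with some coordinates set to zero. To maximize a linear function over it, call the oracle on the positive part of the weights and drop the targets of negative weight. This yields a separation oracle for $K_p$, as well as the decomposition of commitments into lotteries. Part (ii) now follows from Theorem~\ref{thm:alg}.

For (i), all the $g_t$ and $f_{pt}$ are affine. Compute a rational $\delta$-balanced pair $(v,\tau)$ and its sets of threats $B_p$, for a $\delta\le1$ fixed below. Each $B_p$ is non-empty by (B3). Let $\Delta(B_p)$ be the set of probability vectors supported on $B_p$. As $K_p$ is convex and compact, the minimax theorem and (B3) give
\[
\min_{\mu\in\Delta(B_p)}\max_{k\in K_p}\mu\cdot(k-v_p)=\max_{k\in K_p}\min_{s\in B_p}(k_s-v_{ps})\le\delta .
\]
Consider the polytope
\[
Q_p=\{(\mu,b):\mu\in\Delta(B_p),\ b\le1,\ \mu\cdot k\le b\text{ for all }k\in K_p\}.
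\]
The best-response oracle separates over $Q_p$. So we can find a vertex $(\mu_p,b_p)$ that minimizes $b-\mu\cdot v_p$, and it satisfies $\mu_p\cdot v_p\ge b_p-\delta$. The inequalities defining $Q_p$ have bit length polynomial in $N$, whatever $v$ and $\delta$ are. The same is therefore true of $(\mu_p,b_p)$.

Now minimize $\xi\in[0,1]$ over the profiles $z\in\prod_pK_p$, subject to
\begin{align*}
&g_t(z)\le g_\tau(z)+\xi &&\text{for all } t,\\
&g_t(z)\ge g_\tau(z)-\xi,\quad f_{pt}(z)\le f_{p\tau}(z)+\xi &&\text{for all } p \text{ and } t\in B_p,\\
&z_{pt}=0 &&\text{for all } p \text{ and } t\notin B_p,\\
&\mu_p\cdot z_p\ge b_p-\xi &&\text{for all } p.
\end{align*}
This linear program can be solved in oracle polynomial time, and $(z,\xi)=(v,\delta)$ is feasible. Its constraints have bit length polynomial in $N$, independently of $\delta$. Hence there is a fixed polynomial $P$ such that its optimum is either $0$ or larger than $2^{-P(N)}$. Choosing $\delta=2^{-P(N)}$ forces the optimum to be $0$.

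Let $z$ be an optimal solution. The first three families of constraints give (B1) and (B2) for $(z,\tau)$ with tolerance $0$, and show that every element of $B_p$ is a threat. For $k\in K_p$, we have $\mu_p\cdot k\le b_p\le\mu_p\cdot z_p$. So some $s\in B_p$ has $k_s\le z_{ps}$, which is (B3). Thus $(z,\tau)$ is $0$-balanced, and it is an NSE by Lemma~\ref{lem:bal}.
\end{proof}

\end{document}
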